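\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\E{\mathbf{E}}
\def\e{\mathrm{e}}
\def\Ent{\mathrm{Ent}}
\def\stab{\mathsf{stab}}
\def\core{\mathsf{core}}
\def\Cc{\mathcal{C}}
\def\sd{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Flip Chain Builds an Expander in $O(nd\log n)$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flip chain rewires a connected $d$-regular graph on $n$ vertices by repeatedly letting two adjacent vertices exchange a random neighbour. Mahlmann and Schindelhauer proposed it for maintaining peer-to-peer networks, and it is conjectured to produce an expander within $O(nd\log n)$ steps from any starting graph. Giakkoupis proved a bound of $O(nd(\log n)^2)$ for a close variant when $d=\Omega((\log n)^2)$. We prove the conjectured bound for all $d\geq C\sqrt{\log n}$, where $C$ is a constant. The number of steps is optimal up to a constant factor.
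\end{abstract}

\section{Introduction}

A $d$-regular graph is an expander if every set $S$ containing at most half of the vertices has $\Omega(d|S|)$ edges leaving it. Expanders have small diameter and random walks on them mix quickly, so they are a natural topology for peer-to-peer networks. Such a network has no central authority, and its expansion has to be created by local operations.

Mahlmann and Schindelhauer~\cite{MS} proposed the following operation. Choose an edge $uv$, a neighbour $u'\neq v$ of $u$, and a neighbour $v'\neq u$ of $v$, each uniformly at random. If neither $u'v$ nor $uv'$ is an edge, replace $uu'$ and $vv'$ by $u'v$ and $uv'$. Otherwise, do nothing. The replacement is called a \emph{flip}. It preserves all degrees, and it preserves connectivity since the four vertices still lie on a path. Repeating the step gives the \emph{flip chain} $G_0,G_1,\ldots$

The main conjecture about this chain is that $O(nd\log n)$ steps suffice to reach an expander, whatever the connected graph $G_0$. It goes back to~\cite{MS}; see~\cite{Gia} for this formulation. Allen-Zhu et al.~\cite{ABLMO} pose the problem for degrees $d=\Omega(\log n)$. We prove the conjecture throughout that range, and down to degrees of order $\sqrt{\log n}$. Write $\partial S$ for the set of edges joining $S$ to its complement.

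\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for every $A\geq1$ there is a constant $C$, such that the following holds. Let $n\geq4$ and $d\geq C\sqrt{\log n}$, and let $G_0$ be a connected $d$-regular graph on $n$ vertices. For every $t\geq Cnd\log n$, with probability at least $1-n^{-A}$, the graph $G_t$ satisfies
\[|\partial S|\geq cd|S|\quad\mbox{for all sets $S$ with } |S|\leq n/2.\]
\end{theorem}

In particular, the lazy random walk on $G_t$ mixes in $O(\log n)$ steps, by the conductance bound of~\cite{JS}. Theorem~\ref{thm:lower} shows that some starting graphs need $\Omega(nd\log n)$ steps. Our proof does not reach degrees $o(\sqrt{\log n})$, so it leaves the case of constant degree open; see Section~\ref{sec:discussion}.

\subsection{Related works}

The flip chain converges to the uniform distribution on connected $d$-regular graphs~\cite{MS}, and almost all of these are expanders. The first bounds therefore came from the mixing time. Feder, Guetz, Mihail and Saberi~\cite{FGMS} proved that it is polynomial. Cooper, Dyer, Greenhill and Handley~\cite{CDGH} improved the polynomial, although its degree is still large.

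Allen-Zhu, Bhaskara, Lattanzi, Mirrokni and Orecchia~\cite{ABLMO} studied expansion directly, using a spectral potential function. They obtained $O(n^2d^2\sqrt{\log n})$ steps for $d=\Omega(\log n)$. The best earlier bound that we know of is due to Giakkoupis~\cite{Gia}, who obtained $O(nd(\log n)^2)$ steps for $d=\Omega((\log n)^2)$ by a recursion over set sizes. Both papers analyse a variant which rejects fewer proposals. Our proof covers this variant as well as the original chain. We take from~\cite{Gia} the idea of following the \emph{strain} of a cut instead of its size, and Lemma~\ref{lem:growth} below is a one-step calculation of the kind made in~\cite{ABLMO,Gia}.

Our counting of connected sets has a precedent in work on a different model. Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV} bound the mixing time of the random walk on a torus with random long-range edges. There, each set expands with good probability, but there are too many sets for a union bound. They compare every set with its \emph{box-core}, the union of the boxes of a fixed partition that it contains. Sets far from their box-core expand deterministically. The union bound is then needed only for connected unions of boxes, and large boxes make it succeed. Their restriction to connected sets builds on~\cite{FR,AL}. We also compare sets with a core and count connected sets, but in a graph which has no geometry and changes at every step.

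\subsection{Outline}

The strain $H(S)$ is a smoothed version of $|\partial S|$. Two obstacles prevent us from simply showing that all strains grow. First, the strain of some sets has no upward drift; a single vertex is an example. Second, a cut of size $k$ can fail to grow during $nd$ steps with probability $\e^{-O(k)}$, while there can be $n^{\Omega(k)}$ such cuts.

To deal with the first obstacle, we work with neighbourhoods, which are loosely analogous to the boxes in~\cite{DGGJV}. It is enough to consider \emph{stable} sets, whose strain cannot be reduced much by moving one vertex. A stable set either has upward drift proportional to $|\partial S|$, or has a nearby \emph{core} with at most half its strain (Section~\ref{sec:core}). The difference between a set and its core splits into connected clusters, each of which meets the boundary region of the core or has $\Omega(d)$ vertices. We count these clusters in Section~\ref{sec:count}. A cluster of the second kind has $n$ possible locations and contributes a factor $\e^{-\Omega(d^2)}$, which explains the condition on $d$.

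To deal with the second obstacle, we use the union bound itself as a potential. Let $Z$ be the sum of $\e^{-\theta H(S)}$ over stable cuts, for a small constant $\theta$. Then $\log Z$ falls at a rate proportional to the average size of a cut under these weights. Using connectivity, we show that this average is $\Omega(\log Z)$. Thus $\log Z$ shrinks by a constant factor every $nd$ steps, and is negligible after $O(nd\log n)$ steps. In a second phase of similar length, we gradually raise the weights of large sets while keeping the sum small. This forces linear expansion. Both phases are in Section~\ref{sec:upper}, and the lower bound is in Section~\ref{sec:lower}.

\section{Preliminaries}

\subsection{Definitions}

Throughout, $G=(V,E)$ is a connected simple $d$-regular graph on $n$ vertices, and $D=d+1$. We write $N[v]$ for the set consisting of $v$ and its neighbours, $\sd$ for symmetric difference, and $\|S\|=\min\{|S|,n-|S|\}$. Logarithms are natural. We fix the absolute constants
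\[\beta=10^{-12},\quad \eta=\beta/100,\quad \theta=\beta/1000,\quad \lambda_*=\eta/8,\quad \alpha=\theta\eta/8,\quad \kappa=\theta\beta/2,\]
which we have not tried to optimise, and we set
\[\zeta=2\e^{-\alpha D/2},\qquad \xi=2n\e^{-\alpha D^2/20}.\]
Until the end of Section~\ref{sec:upper}, we assume that $d$ exceeds a sufficiently large absolute constant and that $\xi\leq1/2$. Both hold in the setting of Theorem~\ref{thm:main} when $C$ is large.

\subsection{The flip chain}

We identify a flip with its path $u',u,v,v'$, up to reversal, and call $uv$ its \emph{hub}. The flips with hub $uv$ correspond to the pairs $u'\in N[u]\setminus N[v]$ and $v'\in N[v]\setminus N[u]$. These two sets have the same size, which we denote by $m_{uv}$. Thus a step of the chain picks a uniformly random edge $uv$ and, with probability $r_{uv}=(m_{uv}/(d-1))^2$, performs a uniformly random flip with that hub. We will use only the bounds
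\begin{equation}\label{eq:r}
\tfrac12(m_{uv}/D)^2\leq r_{uv}\leq 2m_{uv}/D.
\end{equation}
They also hold for the variant in which $v'$ is drawn directly from $N[v]\setminus N[u]$.

The \emph{rate} of a flip $\phi$ with hub $uv$ is $q(\phi)=r_{uv}/m_{uv}^2$. A step performs $\phi$ with probability $q(\phi)/|E|$, and we write $G^\phi$ for the resulting graph.

\begin{lemma}\label{lem:rate}
The flips whose path contains a given edge have total rate at most $5$.
\end{lemma}
\begin{proof}
The flips with this edge as their hub have total rate at most $1$. There are $2(d-1)$ other possible hubs $uv$, and each contributes at most $r_{uv}/m_{uv}\leq2/D$.
\end{proof}

\subsection{The strain of a set}

For $S\subseteq V$, let $x_v=|N[v]\cap S|/D$, and define
\[H(S)=D\sum_{v\in V}x_v(1-x_v),\qquad \Gamma(S)=\sum_{uv\in E}|x_u-x_v|^3.\]
We call $H(S)$ the \emph{strain} of $S$. It is a rescaled version, with closed neighbourhoods, of the quantity in~\cite{Gia}.

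Let $K(u,v)=|N[u]\cap N[v]|/D^2$. The matrix $K$ is symmetric and stochastic, its entries are at most $1/D$, and $K(u,v)=0$ when $u,v$ are at distance more than $2$. Write $K(v,S)=\sum_{u\in S}K(v,u)$. The \emph{disagreement} of $S$ at $v$ is
\[\delta_S(v)=\begin{cases}1-K(v,S)&\mbox{if }v\in S,\\ K(v,S)&\mbox{if }v\notin S.\end{cases}\]

\begin{lemma}\label{lem:basic}
The following hold for all $S,R\subseteq V$ and $v\in V$.
\begin{enumerate}
\item\label{it:sum} $H(S)=D\sum_{u\in S,\,w\notin S}K(u,w)=\frac D2\sum_{u\in V}\delta_S(u)$.
\item\label{it:tri} $\delta_{S\sd R}(v)\leq\delta_S(v)+\delta_R(v)$ and $H(S\sd R)\leq H(S)+H(R)$.
\item\label{it:move} $H(S\sd\{v\})\leq H(S)+D(1-2\delta_S(v))$.
\item\label{it:cut} $H(S)\leq2|\partial S|$ and $|\partial S|\leq3H(S)+27\Gamma(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quantity $DH(S)$ counts the triples $(z,u,w)$ with $u\in N[z]\cap S$ and $w\in N[z]\setminus S$. Summing over $z$ first gives Item~\ref{it:sum}. A pair separated by $S\sd R$ is separated by $S$ or by $R$, which gives Item~\ref{it:tri}. Moving $v$ to the other side changes the total $K$-weight of the separated pairs containing $v$ from $\delta_S(v)$ to $1-K(v,v)-\delta_S(v)$. This gives Item~\ref{it:move}.

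For Item~\ref{it:cut}, note that
\begin{equation}\label{eq:cutdeg}
\mbox{$u$ is incident to $D(1-x_u)$ edges of $\partial S$ if $u\in S$, and to $Dx_u$ such edges if $u\notin S$.}
\end{equation}
Both numbers are at least $Dx_u(1-x_u)$, so $H(S)\leq2|\partial S|$. If $u\in S$ and $x_u\geq1/3$, or if $u\notin S$ and $x_u\leq2/3$, then the number in \eqref{eq:cutdeg} is at most $3Dx_u(1-x_u)$. So at most $3H(S)$ edges of $\partial S$ have such an endpoint. Every other edge $uw\in\partial S$ has $|x_u-x_w|>1/3$, and there are at most $27\Gamma(S)$ of these.
\end{proof}

\subsection{Entropy bounds}

We write $\Ent$ for Shannon entropy and use two standard facts. First, if $X$ takes values in a finite set $\Omega$ and $F:\Omega\to\mathbb R$, then
\begin{equation}\label{eq:gibbs}
\Ent(X)\leq\E[F(X)]+\log\sum_{\omega\in\Omega}\e^{-F(\omega)},
\end{equation}
with equality when the law of $X$ is proportional to $\e^{-F}$. Second, an indicator with mean $p$ has entropy at most $p\log(\e/p)\leq2\sqrt p$. By subadditivity, a random subset $B$ of a finite set therefore satisfies
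\begin{equation}\label{eq:sqrt}
\Ent(B)\leq2\sum_i\sqrt{\Pr(i\in B)}.
\end{equation}

\section{Stable sets, blurred sets and the core}\label{sec:core}

The notions in this section concern a fixed graph $G$ and involve no randomness.

\begin{definition}
A vertex $v$ is \emph{unstable} for $S$ if $\delta_S(v)>1/2+\eta$. The set $S$ is \emph{stable} if no vertex of $V$ is unstable for it. The \emph{stabilisation} $\stab(S)$ is obtained by repeatedly moving the first unstable vertex, in a fixed ordering of $V$, to the other side until the set is stable.
\end{definition}

The sets $\emptyset$ and $V$ are stable, and so is the complement of any stable set. By Lemma~\ref{lem:basic}, each move lowers the strain by at least $2\eta D$. Hence the procedure stops, and the number $J$ of moves satisfies
\begin{equation}\label{eq:stab}
H(S)-H(\stab(S))\geq2\eta DJ\geq2\eta D\,|S\sd\stab(S)|.
\end{equation}

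\begin{definition}
A set $S$ is \emph{blurred} if $\Gamma(S)<\beta|\partial S|$.
\end{definition}

We will see that the strain of a stable set drifts upwards unless the set is blurred. The next lemma handles blurred sets. It is our counterpart of the box-core dichotomy in~\cite{DGGJV}, and its proof uses the threshold rounding familiar from Cheeger's inequality.

\begin{lemma}\label{lem:core}
If $S$ is blurred, then $|\partial S|\leq4H(S)$, and there is a stable set $R$ such that
\[H(R)\leq H(S)/2\quad\mbox{and}\quad 1\leq|S\sd R|\leq H(S)/(\eta D).\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic} gives $|\partial S|\leq3H(S)+27\beta|\partial S|$, so $0<|\partial S|\leq4H(S)$.

Choose $\tau$ uniformly from $[1/3,2/3]$, and let $S_\tau=\{v: x_v>\tau\}$. By \eqref{eq:cutdeg}, every vertex of $S\sd S_\tau$ is incident to at least $D/3$ edges of $\partial S$. Therefore
\[|S\sd S_\tau|\leq6|\partial S|/D\leq24H(S)/D.\]

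Let $\epsilon=10^{-3}$. At most $\epsilon^{-3}\Gamma(S)$ edges $uv$ have $|x_u-x_v|\geq\epsilon$. Any other edge lies in $\partial S_\tau$ with probability at most $3\epsilon$, and can do so only if $x_u,x_v\in[1/4,3/4]$. By \eqref{eq:cutdeg}, at most $8|\partial S|/D$ vertices have a value in this interval, and they span at most $4|\partial S|$ edges. Hence some $\tau$ satisfies
\[H(S_\tau)\leq2|\partial S_\tau|\leq2(\epsilon^{-3}\beta+12\epsilon)|\partial S|\leq H(S)/2.\]
Let $R=\stab(S_\tau)$. Then $H(R)\leq H(S)/2$, and in particular $R\neq S$. By \eqref{eq:stab},
\[|S\sd R|\leq\frac{24H(S)}D+\frac{H(S)}{4\eta D}\leq\frac{H(S)}{\eta D}.\qedhere\]
\end{proof}

For each blurred set $S$, we fix one such $R$ and call it $\core(S)$.

\section{The number of sets close to a given set}\label{sec:count}

There can be $\binom nj$ sets which differ from a given set $R$ in $j$ vertices. This count is too large for us when $d=o(\log n)$. We show here that far fewer of them are stable, or nearly so. The \emph{boundary region} of $R$ is $W_R=\{v:\delta_R(v)>1/10\}$. By Lemma~\ref{lem:basic},
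\begin{equation}\label{eq:W}
|W_R|\leq20H(R)/D\leq H(R)\leq2|\partial R|.
\end{equation}

\begin{definition}
Let $W\subseteq V$. A set $X$ is \emph{$W$-thick} if $K(v,X)\geq1/10$ for every $v\in X\setminus W$.
\end{definition}

\begin{lemma}\label{lem:thick}
Let $S,R\subseteq V$ and $B=\{v:\delta_S(v)>4/5\}$. Then $S\sd R$ is $(W_R\cup B)$-thick.
\end{lemma}
\begin{proof}
Let $X=S\sd R$. For $v\in X\setminus(W_R\cup B)$, we have $1-K(v,X)=\delta_X(v)\leq\delta_S(v)+\delta_R(v)\leq9/10$.
\end{proof}

Let $G^{(5)}$ be the graph on $V$ joining the pairs at distance at most $5$ in $G$. A \emph{cluster} is a nonempty set which induces a connected subgraph of $G^{(5)}$. Let $\Cc(W)$ be the family of clusters which meet $W$ or have at least $D/10$ vertices.

\begin{lemma}\label{lem:count}
Let $W\subseteq V$. Every component in $G^{(5)}$ of a $W$-thick set belongs to $\Cc(W)$. Moreover,
\begin{align}
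\sum_{Q\in\Cc(W)}2^{|Q|}\e^{-\alpha D|Q|}&\leq\zeta|W|+\xi,\label{eq:one}\\
\sum_{X\text{ is $W$-thick}}\e^{-\alpha D|X|}&\leq\exp(\zeta|W|+\xi),\label{eq:many}
\end{align}
where the second sum includes the empty set.
\end{lemma}
\begin{proof}
Let $X$ be $W$-thick and $v\in X\setminus W$. The entries of $K$ are at most $1/D$, so at least $D/10$ vertices of $X$ are within distance $2$ of $v$. This proves the first assertion.

In a graph of maximum degree $\Delta$, at most $(\e\Delta)^s$ connected sets of size $s$ contain a given vertex (see, e.g., \cite{BCKL}). The degrees of $G^{(5)}$ are at most $D^5$, and $2\e D^5\e^{-\alpha D}\leq\e^{-\alpha D/2}\leq1/2$ since $d$ is large. So the sum in \eqref{eq:one} is at most
\[|W|\sum_{s\geq1}\e^{-\alpha Ds/2}+n\sum_{s\geq D/10}\e^{-\alpha Ds/2}\leq\zeta|W|+\xi.\]
A set is the disjoint union of its components. Hence the sum in \eqref{eq:many} is at most $\prod_{Q\in\Cc(W)}(1+\e^{-\alpha D|Q|})$, and \eqref{eq:many} follows from \eqref{eq:one}.
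\end{proof}

\section{Upper bound on the number of steps}\label{sec:upper}

\subsection{Proof Outline}

We state three lemmas and deduce Theorem~\ref{thm:main}. The first concerns a single set. Let $\Delta_\phi(S)$ be the strain of $S$ in $G^\phi$ minus its strain in $G$.

\begin{lemma}\label{lem:growth}
For every set $S$ and every flip $\phi$, we have $|\Delta_\phi(S)|\leq5$. If $S$ is stable, then
\[\sum_\phi q(\phi)\big(\e^{-\theta\Delta_\phi(S)}-1\big)\leq-\theta\,\Gamma(S)+\tfrac14\theta\beta|\partial S|.\]
\end{lemma}

For $\lambda\in[0,\lambda_*]$, define the weight $w_\lambda(S)=\exp(-\theta H(S)+\theta\lambda D\|S\|)$, and let
\[Z_\lambda(G)=\frac12\sum_{S\text{ stable}}w_\lambda(S),\qquad L_\lambda(G)=\frac12\sum_{S\text{ stable}}w_\lambda(S)\,|\partial S|.\]
A set and its complement have the same weight, and $\emptyset$ and $V$ together contribute $1$ to $Z_\lambda(G)$. Thus $Z_\lambda(G)\geq1$, and
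\begin{equation}\label{eq:cert}
\mbox{if $Z_\lambda(G)<2$, then $H(S)\geq\lambda D\|S\|$ for every stable set $S$.}
\end{equation}
The second lemma is the refined union bound. It says that, up to a small error, the sum behaves as if no set were blurred and no set ever became stable.

\begin{lemma}\label{lem:drift}
Let $\lambda\in[0,\lambda_*]$, let $\xi'=12D^2\xi$, and let $G'$ be obtained from $G$ by one step of the chain. Then
\[\E[Z_\lambda(G')]\leq Z_\lambda(G)-\frac{\kappa L_\lambda(G)-\xi'Z_\lambda(G)}{|E|}.\]
\end{lemma}

The third lemma is the only one whose proof uses the connectivity of $G$.

\begin{lemma}\label{lem:entropy}
We have $\log Z_0(G)\leq10\,L_0(G)/Z_0(G)$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:growth}, \ref{sec:drift} and~\ref{sec:entropy}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\xi'\leq24n^3\e^{-\alpha D^2/20}$, we can choose $C$ so that $\xi'\leq n^{-A-2}$. Since $n>d\geq C$, we may also assume that $n$ is large. Let
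\[\gamma=\kappa/|E|,\qquad t_1=\lceil10(A+3)\gamma^{-1}\log n\rceil,\qquad t_2=\lceil4\gamma^{-1}\log n\rceil.\]
We have $t_1+t_2\leq Cnd\log n$ for large $C$. Fix $t\geq t_1+t_2$, and let $t_0=t-t_2$.

\medskip\noindent\textbf{Phase I.}
By Jensen's inequality and Lemmas~\ref{lem:drift} and~\ref{lem:entropy}, every $s\geq0$ satisfies
\[\E[\log Z_0(G_{s+1})\mid G_s]\leq\log Z_0(G_s)-\gamma\frac{L_0(G_s)}{Z_0(G_s)}+\frac{\xi'}{|E|}\leq\Big(1-\frac\gamma{10}\Big)\log Z_0(G_s)+\frac{\xi'}{|E|}.\]
Initially $\log Z_0(G_0)\leq n$. Since $t_0\geq t_1$, we obtain
\begin{equation}\label{eq:phase1}
\E[\log Z_0(G_{t_0})]\leq n\e^{-\gamma t_0/10}+10\xi'/\kappa\leq n^{-A-1}.
\end{equation}

\medskip\noindent\textbf{Phase II.}
For $0\leq s\leq t_2$, let
\[\lambda(s)=\min\Big\{\lambda_*,\frac{(1+\gamma)^s}{Dn}\Big\},\qquad Y_s=Z_{\lambda(s)}(G_{t_0+s})-1\geq0.\]
Since $(1+\gamma)^{t_2}\geq n^2$, we have $\lambda(t_2)=\lambda_*$. Since $\lambda(0)D\|S\|\leq1$, we have $Y_0\leq2(Z_0(G_{t_0})-1)$.

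Suppose that $s<t_2$ and $Y_s<1$. Write $G=G_{t_0+s}$, $\lambda=\lambda(s)$ and $\lambda'=\lambda(s+1)$. By \eqref{eq:cert}, each stable set $S$ has $\lambda D\|S\|\leq2|\partial S|$. As $\gamma|\partial S|\leq1$, it follows that
\[w_\lambda(S)\leq w_{\lambda'}(S)\leq w_\lambda(S)\,\e^{2\theta\gamma|\partial S|}\leq w_\lambda(S)(1+\gamma|\partial S|).\]
Therefore $Z_{\lambda'}(G)\leq Z_\lambda(G)+\gamma L_{\lambda'}(G)$, and also $Z_{\lambda'}(G)\leq2Z_\lambda(G)\leq4$. Lemma~\ref{lem:drift} for $\lambda'$ now gives
\[\E[Y_{s+1}\mid G_{t_0+s}]\leq Y_s+4\xi'/|E|\quad\mbox{whenever }Y_s<1.\]
Stop the process $(Y_s)$ when it first enters $[1,\infty)$. Markov's inequality for the stopped process yields
\[\Pr(Y_{t_2}\geq1\mid G_{t_0})\leq\min\{1,Y_0\}+4\xi't_2/|E|.\]
For $z\geq1$ we have $\min\{1,2(z-1)\}\leq3\log z$. Hence, by \eqref{eq:phase1},
\[\Pr(Y_{t_2}\geq1)\leq3n^{-A-1}+O(n^{-A-2}\log n)\leq n^{-A}.\]

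Finally, suppose that $Y_{t_2}<1$. Let $S$ be any set, and let $R$ be its stabilisation in $G_t$. By \eqref{eq:stab} and \eqref{eq:cert},
\[2|\partial S|\geq H(S)\geq H(R)+2\eta D|S\sd R|\geq\lambda_*D\big(\|R\|+|S\sd R|\big)\geq\lambda_*D\|S\|.\]
The theorem follows with $c=\lambda_*/2$.
\end{proof}

\subsection{The growth of the strain -- Proof of Lemma~\ref{lem:growth}}\label{sec:growth}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $f$ be the indicator of $S$, and let $\phi$ have path $u',u,v,v'$. The flip adds $(f_{v'}-f_{u'})/D$ to $x_u$ and subtracts the same amount from $x_v$. It adds $(f_v-f_u)/D$ to $x_{u'}$ and subtracts the same amount from $x_{v'}$. No other value changes. Since $H(S)=D|S|-D\sum_zx_z^2$, we get
\begin{equation}\label{eq:delta}
\Delta_\phi(S)=2(x_u-x_v)(f_{u'}-f_{v'})+2(x_{u'}-x_{v'})(f_u-f_v)-\frac2D\big[(f_{u'}-f_{v'})^2+(f_u-f_v)^2\big].
\end{equation}
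So $|\Delta_\phi(S)|\leq5$. All three terms vanish unless the path contains an edge of $\partial S$. By Lemma~\ref{lem:rate}, such flips have total rate at most $5|\partial S|$.

For $g:V\to\mathbb R$, let $\bar g_z$ be the average of $g$ over $N[z]$. Thus $\bar f_z=x_z$ and $\bar x_z=K(z,S)$. Fix a hub $uv$ with $m=m_{uv}>0$. The vertices of $N[u]\cap N[v]$ cancel in $\bar g_u-\bar g_v$, so
\begin{equation}\label{eq:avg}
\mbox{the average of $g_{u'}-g_{v'}$ over the flips with hub $uv$ is } \frac Dm(\bar g_u-\bar g_v).
\end{equation}
Taking $g=f$ shows that $|x_u-x_v|\leq m/D$. (If $m_{uv}=0$, there are no such flips and $x_u=x_v$.)

We now sum the terms of \eqref{eq:delta} against the rates. By \eqref{eq:r} and \eqref{eq:avg}, the first term contributes
\[\frac{2Dr_{uv}}m(x_u-x_v)^2\geq\frac mD(x_u-x_v)^2\geq|x_u-x_v|^3\]
for the hub $uv$. The second term contributes only if $uv\in\partial S$, say with $u\in S$. As $S$ is stable, this contribution is
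\[\frac{2Dr_{uv}}m\big(K(u,S)-K(v,S)\big)=\frac{2Dr_{uv}}m\big(1-\delta_S(u)-\delta_S(v)\big)\geq-8\eta.\]
The third term contributes at least $-20|\partial S|/D$ over all hubs together. Therefore
\[\sum_\phi q(\phi)\Delta_\phi(S)\geq\Gamma(S)-(8\eta+20/D)|\partial S|,\qquad\sum_\phi q(\phi)\Delta_\phi(S)^2\leq125|\partial S|.\]
The lemma follows, because $\e^{-z}-1\leq-z+z^2$ for $|z|\leq1$ and $8\eta+20/D+125\theta\leq\beta/4$.
\end{proof}

\subsection{The refined union bound -- Proof of Lemma~\ref{lem:drift}}\label{sec:drift}

Fix $\lambda\in[0,\lambda_*]$, and abbreviate $w=w_\lambda$, $Z=Z_\lambda(G)$ and $L=L_\lambda(G)$. Weights, distances and stability refer to $G$ unless another graph is named. Two kinds of set can push $Z$ upwards: blurred stable sets, and sets which a flip makes stable. We charge the first kind to their cores and the second kind to their stabilisations.

\begin{lemma}\label{lem:blurred}
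The sum of $w(S)|\partial S|$ over the blurred stable sets $S$ is at most $8\zeta L+4\xi Z$.
\end{lemma}
\begin{proof}
Let $S$ be blurred and stable, and let $R=\core(S)$ and $X=S\sd R$. By Lemma~\ref{lem:core} and the bound $\lambda\leq\eta/8$,
\[\frac{w(S)}{w(R)}\leq\exp\big(-\theta H(S)/2+\theta\lambda D|X|\big)\leq\exp\big(-3\theta H(S)/8\big).\]
The same lemma gives $H(S)\geq\eta D$. Since $d$ is large, it follows that $|\partial S|\leq4H(S)\leq\e^{\theta H(S)/8}$. Hence
\[w(S)|\partial S|\leq w(R)\,\e^{-\theta H(S)/4}\leq w(R)\,\e^{-\theta H(R)/4}\,\e^{-\alpha D|X|},\]
where the last step uses $H(S)\geq2H(R)$ and $H(S)\geq\eta D|X|$.

The pair $(R,X)$ determines $S$. The set $X$ is nonempty, and it is $W_R$-thick by Lemma~\ref{lem:thick}. For fixed $R$, \eqref{eq:W} and \eqref{eq:many} bound the sum of $\e^{-\alpha D|X|}$ over such $X$ by
\[\e^{\zeta H(R)+\xi}-1\leq(\zeta H(R)+\xi)\,\e^{\zeta H(R)+\xi}\leq(4\zeta|\partial R|+2\xi)\,\e^{\theta H(R)/4}.\]
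Here we used $\zeta\leq\theta/4$ and $\xi\leq1/2$. It remains to sum over the stable sets $R$.
\end{proof}

Call $S$ \emph{nearly stable} if it is not stable in $G$, but is stable in $G^\phi$ for some flip $\phi$.

\begin{lemma}\label{lem:new}
The nearly stable sets have total weight at most $4\zeta L+2\xi Z$. For each of them, the flips which make it stable have total rate at most $5D^2$.
\end{lemma}
\begin{proof}
Recall that $K(z,S)$ is the average of $x$ over $N[z]$. A flip changes each value of $x$ by at most $1/D$ and replaces at most one member of $N[z]$. So it changes $\delta_S(z)$ by at most $2/D$. It leaves $\delta_S(z)$ unchanged if its path avoids $N[z]$.

Let $S$ be nearly stable. Then $\delta_S\leq4/5$ everywhere. A flip which makes $S$ stable has a path meeting $N[z]$ for every unstable vertex $z$. Hence any two unstable vertices are within distance $5$. Moreover, for a fixed unstable $z$, the path contains one of the at most $D^2$ edges incident to $N[z]$. Lemma~\ref{lem:rate} gives the bound on the rate.

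Let $R=\stab(S)$, and let $Q$ be the set of vertices moved at least once during the stabilisation. When a vertex is first moved, either it was unstable for $S$, or it is within distance $2$ of a vertex moved earlier. So $Q$ is a cluster. It contains $S\sd R$, which is nonempty by \eqref{eq:stab} and $W_R$-thick by Lemma~\ref{lem:thick}. The first part of Lemma~\ref{lem:count} therefore shows that $Q\in\Cc(W_R)$. At least $|Q|$ moves are made, so \eqref{eq:stab} gives
\[w(S)\leq w(R)\exp\big(-2\theta\eta D|Q|+\theta\lambda D|Q|\big)\leq w(R)\,\e^{-\alpha D|Q|}.\]
Given $R$ and $Q$, there are at most $2^{|Q|}$ choices of $S$. By \eqref{eq:W} and \eqref{eq:one}, the total weight is at most $\sum_{R\text{ stable}}w(R)(2\zeta|\partial R|+\xi)=4\zeta L+2\xi Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Every set which is stable in $G^\phi$ is stable or nearly stable in $G$. Its weight in $G^\phi$ is $w(S)\e^{-\theta\Delta_\phi(S)}\leq2w(S)$. By Lemma~\ref{lem:new},
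\[2\sum_\phi q(\phi)\big(Z_\lambda(G^\phi)-Z\big)\leq\sum_{S\text{ stable}}w(S)\sum_\phi q(\phi)\big(\e^{-\theta\Delta_\phi(S)}-1\big)+10D^2(4\zeta L+2\xi Z).\]
By Lemma~\ref{lem:growth}, the inner sum is at most $-\frac34\theta\beta|\partial S|$ if $S$ is not blurred, and at most $-\frac34\theta\beta|\partial S|+|\partial S|$ if it is. Applying Lemma~\ref{lem:blurred} and dividing by $2$, we obtain
\[\sum_\phi q(\phi)\big(Z_\lambda(G^\phi)-Z\big)\leq-\Big(\tfrac34\theta\beta-(4+20D^2)\zeta\Big)L+(2+10D^2)\xi Z.\]
Since $d$ is large, the right-hand side is at most $-\kappa L+\xi'Z$. The left-hand side equals $|E|\,(\E[Z_\lambda(G')]-Z)$.
\end{proof}

\subsection{Bounding the entropy of a random cut -- Proof of Lemma~\ref{lem:entropy}}\label{sec:entropy}

In a connected graph, a cut is determined by its edges. Listing them costs $O(\log n)$ per edge, which would lose a factor of $\log n$ in Theorem~\ref{thm:main}. Instead, we merge two independent random cuts into one, and show that both can be recovered from the result at a cost of $O(1)$ per edge.

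\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $Z=Z_0(G)$. Let $S_1,S_2$ be independent random stable sets, each equal to $S$ with probability $\e^{-\theta H(S)}/(2Z)$. Let $k=\E|\partial S_1|=L_0(G)/Z$.

Since $G$ is connected, $1-1/Z=\Pr(S_1\notin\{\emptyset,V\})\leq k$. If $k\leq1/2$, this gives $\log Z\leq2k$. So assume that $k>1/2$.

Let $U=S_1\sd S_2$ and $R=\stab(U)$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:HU}
\E[H(R)]\leq\E[H(U)]\leq2\E[H(S_1)]\leq4k.
\end{equation}
Applying \eqref{eq:gibbs} on the family of stable sets, we get
\[\Ent(S_1,S_2)=2\log(2Z)+2\theta\E[H(S_1)],\qquad\Ent(R)\leq\log(2Z)+2\theta\E[H(S_1)].\]
The set $R$ is a function of $U$, and $(U,S_1)$ determines $(S_1,S_2)$. Subtracting, we obtain
\begin{equation}\label{eq:double}
\log(2Z)\leq\Ent(S_1,S_2\mid R)\leq\Ent(S_1\mid U)+\Ent(U\mid R).
\end{equation}

We first bound $\Ent(S_1\mid U)$. By connectivity, $S_1$ is determined by $\partial S_1$ and one further bit. Since $\partial U=\partial S_1\sd\partial S_2$, the set $\partial S_1$ is the union of $\partial S_1\cap\partial S_2$ and a subset of $\partial U$. An edge which lies in $\partial S_1$ with probability $p$ lies in $\partial S_1\cap\partial S_2$ with probability $p^2$. By \eqref{eq:sqrt}, this intersection has entropy at most $2k$. As $\E|\partial U|\leq2k$,
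\begin{equation}\label{eq:first}
\Ent(S_1\mid U)\leq\log2+2k+2k\log2\leq1+4k.
\end{equation}

To bound $\Ent(U\mid R)$, let $B=\{v:\delta_U(v)>4/5\}$ and $p_v=\Pr(\delta_{S_1}(v)>1/5)$. By Lemma~\ref{lem:basic}, $\sum_vp_v\leq10\E[H(S_1)]/D\leq20k/D$. Both $\delta_{S_1}$ and $\delta_{S_2}$ are at most $3/5$ everywhere, so both exceed $1/5$ on $B$. Hence $\Pr(v\in B)\leq p_v^2$, and using \eqref{eq:sqrt} we get
\[\E|B|\leq20k/D,\qquad\Ent(B)\leq40k/D.\]
By Lemma~\ref{lem:thick}, the set $X=U\sd R$ is $(W_R\cup B)$-thick. Condition on $(R,B)$, apply \eqref{eq:gibbs} with $F(X)=\alpha D|X|$, and use \eqref{eq:many}. This gives
\[\Ent(X\mid R,B)\leq\alpha D\,\E|X|+\zeta\big(\E|W_R|+\E|B|\big)+\xi.\]
By \eqref{eq:stab}, \eqref{eq:W} and \eqref{eq:HU}, we have $\E|X|\leq2k/(\eta D)$ and $\E|W_R|\leq80k/D$. Therefore
\begin{equation}\label{eq:second}
\Ent(U\mid R)\leq\Ent(B)+\Ent(X\mid R,B)\leq\frac{\theta k}4+\frac{140k}D+\xi\leq1+2k.
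\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:double} gives $\log Z\leq2+6k\leq10k$.
\end{proof}

\section{Lower bound on the number of steps}\label{sec:lower}

A cut grows at most exponentially in expectation. This elementary observation shows that Theorem~\ref{thm:main} has the right order.

\begin{theorem}\label{thm:lower}
Let $n$ be a multiple of $4$ and let $3\leq d<n/2$. There is a connected $d$-regular graph $G_0$ on $n$ vertices and a set $S$ of size $n/2$ such that, for every $t\leq\frac18nd\log n$, we have $|\partial S|\leq n^{3/4}$ in $G_t$ with probability at least $1-2n^{-1/4}$.
\end{theorem}
\begin{proof}
Take two disjoint connected $d$-regular graphs on $n/2$ vertices, and let $S$ be the vertex set of the first. From each graph, delete an edge which lies on a cycle. Restore the degrees by adding two edges between the graphs. The result $G_0$ is connected and has $|\partial S|=2$.

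If $f$ is the indicator of $S$, a flip changes $|\partial S|$ by $2(f_{u'}-f_{v'})(f_u-f_v)$. This is at most $2$, and it is zero unless the hub lies in $\partial S$. So a step multiplies the expectation of $|\partial S|$ by at most $1+2/|E|$. At time $t$, the expectation is at most $2\e^{4t/(nd)}\leq2\sqrt n$, and Markov's inequality applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the order of the worst-case time to reach an expander when $C\sqrt{\log n}\leq d<n/2$. We leave three questions.
\begin{itemize}
\item Does the bound $O(nd\log n)$ hold for every $d\geq3$? Our lemmas need only a large constant degree, apart from the requirement that $\xi$ be small. That term allows a dense set of about $d$ vertices to form anywhere in the graph. Removing it seems to require showing that the graph becomes locally sparse while its cuts grow.
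\item Our constant $c$ is very small. Do $O(nd\log n)$ steps also make every nontrivial adjacency eigenvalue $O(\sqrt d)$ in absolute value, as in a random regular graph?
\item Reaching an expander is weaker than mixing. Is the mixing time of the flip chain also $nd(\log n)^{O(1)}$?
\end{itemize}

\end{document}
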